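\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}

\title[A sharp energy image density inequality]{A sharp energy image density inequality\\ and convergence in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique and Murugan proved the energy image density conjecture of Bouleau and Hirsch. We strengthen their theorem in two ways. First, we bound the image measure by an inequality whose constants are optimal in every dimension. Second, we show that convergence in the Dirichlet norm forces convergence of the image measures in total variation on the set where the limit is non-degenerate. Versions of both results hold for $p$-energies and for the strongly local part of any regular Dirichlet form. As applications, we obtain higher integrability of the density from fractional regularity, and an endpoint form of the De Philippis--Rindler theorem for the divergence operator. The inequality rests on a convex function with bounded Hessian and small gradient, which we construct by optimal transport.
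\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview}
Let $(X,\mathcal X,\mu,\cE,\cF)$ be a \emph{Dirichlet structure} in the sense of \cite[Definition 1.1]{EM}. Thus $\mu$ is a probability measure, and $(\cE,\cF)$ is a strongly local symmetric Dirichlet form on $L^2(\mu)$ with $\one\in\cF$ and $\cE(\one,\one)=0$. The form has a carr\'e du champ $\gamma$, normalized by $\cE(u,v)=\int\gamma(u,v)\,d\mu$. For $f=(f_1,\dots,f_n)\in\cF^n$ put
\[
\gamma(f)=[\gamma(f_i,f_j)]_{i,j},\qquad \cE(f)=\sum_i\cE(f_i,f_i),
\]
and let $\lambda_f\ge0$ be the smallest eigenvalue of $\gamma(f)$. Bouleau and Hirsch \cite{BH86} conjectured that
\begin{equation}\label{e:eid}
f_*\big(\one_{\{\det\gamma(f)>0\}}\,\mu\big)\ll\cL_n .
\end{equation}
This is the \emph{energy image density} (EID) property. It was proved by Eriksson-Bique and Murugan \cite[Theorem 1.7]{EM}, using the structure theorem of De Philippis and Rindler \cite{DR}.

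Property \eqref{e:eid} concerns null sets only. It does not say how much mass a set of small measure can receive, or whether the density is stable when $f$ is perturbed. We answer both questions with no additional hypothesis.

Let $c_n=n\,\cL_n(B_1)^{1/n}$ be the Euclidean isoperimetric constant. For $r\ge0$, the energy that can be saved by moving $f$ a distance at most $r$ is
\[
\Theta_f(r):=\cE(f)-\inf\{\cE(g): g\in\cF^n,\ |g-f|\le r\ \ \mu\text{-a.e.}\}.
\]
Because the form is closed, $\Theta_f(r)\to0$ as $r\to 0$. Explicit bounds are given in \eqref{e:K} and \S\ref{ss:int}.

\begin{theorem}\label{t:A}
For every Dirichlet structure, every $f\in\cF^n$ and every Borel function $\chi:\R^n\to[0,1]$ in $L^n(\R^n)$,
\begin{equation}\label{e:main}
\int_X(2\chi-\chi^2)(f)\,\lambda_f\,d\mu\le\Theta_f\Big(\frac{\|\chi\|_{L^n}}{c_n}\Big).
\end{equation}
In particular, for every Borel set $E\subset\R^n$ of finite measure,
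\begin{equation}\label{e:sets}
\int_{\{f\in E\}}\lambda_f\,d\mu\le\Theta_f\Big(\frac{\cL_n(E)^{1/n}}{c_n}\Big).
\end{equation}
In each dimension $n$, inequality \eqref{e:main} becomes false if its left side is multiplied by a constant greater than one, or if $c_n$ is increased.
\end{theorem}

The case $\cL_n(E)=0$ of \eqref{e:sets} is \eqref{e:eid}. We write $\rho_f$ for the density of $f_*(\lambda_f\mu)$.

\begin{theorem}\label{t:B}
In any Dirichlet structure, let $f_k\to f$ in $\cF^n$, and let $w\in L^1(\mu)$ vanish on $\{\det\gamma(f)=0\}$. Then
\[
(f_k)_*(w\mu)\to f_*(w\mu)\quad\text{in total variation.}
\]
In particular, if $\det\gamma(f)>0$ almost surely, then the law of $f_k$ converges in total variation to that of $f$. Moreover, $f\mapsto\rho_f$ is continuous from $\cF^n$ to $L^1(\R^n)$.
\end{theorem}

No non-degeneracy is required of the $f_k$. Malicet and Poly \cite{MP} proved this reinforcement of EID for $n=1$, and for vector-valued maps in Euclidean Sobolev spaces; see also \cite{ABP}. To our knowledge it was not known for general Dirichlet structures when $n\ge2$.

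We now describe the closest quantitative results. For $f$ in the domain of the generator, $f_*(\gamma(f)\mu)$ is a positive semidefinite tensor whose divergence is a measure, so Serre's determinant inequality \cite{Se} applies. For general $f\in\cF^n$ the divergence need not be a measure. Bate and Weigt \cite[\S2.2]{BW} quantified the argument of \cite{DR}, allowing an $L^1$ error. Their estimate is below the critical exponent $n/(n-1)$ and loses a power of the error. Related planar inequalities are in \cite{DP}.

Recently G\'asp\'ar \cite{G} solved Laczkovich's Lipschitz mapping problem. His results show that, for a compact set $E\subset\R^n$ and $r>(\cL_n(E)/\cL_n(B_1))^{1/n}$, some proximal map moves points by at most $r$ and sends $E$ into finitely many hyperplanes. This yields our Proposition \ref{p:convex} for indicator functions, with a radius $n$ times larger. Proximal maps and a fixed point theorem are also the tools of our construction. The use of optimal transport lets us treat arbitrary weights and reach the optimal radius.

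\subsection{Outline of the proofs}
For Theorem \ref{t:A} we construct, up to arbitrarily small errors, a smooth function $\varphi$ with
\[
0\le D^2\varphi\le I,\qquad \Delta\varphi\ge\chi,\qquad|\nabla\varphi|\le\|\chi\|_{L^n}/c_n .
\]
The map $P=\mathrm{id}-\nabla\varphi$ is a contraction close to the identity. By the chain rule, replacing $f$ with $P\circ f$ saves at least the left side of \eqref{e:main}. Comparing $f$ with its Lipschitz images is the strategy of \cite{BH91} for $n=1$ and of \cite{EM} in general. Our proof does not use \cite{DR} or decomposability bundles.

The construction of $\varphi$ modifies the transport proof of the isoperimetric inequality (see \cite{CNV}). The Hessian of a Brenier potential has no suitable upper bound, so we pass to its Moreau envelope. This displaces the points at which the Monge--Amp\`ere equation holds. We compensate in advance by letting the source density depend on the potential.

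For Theorem \ref{t:B}, closedness of the form gives an approximate integration by parts formula for $(f_k)_*(w\mu)$, uniformly for large $k$. A local version of the positivity argument of \cite{DR,BW} then shows that these measures are uniformly close to their mollifications.

\subsection{Extensions and applications}
Both theorems are deduced from Theorem \ref{t:general}, which applies to the $p$-Dirichlet structures and regular $p$-Dirichlet spaces of \cite{EM}. It replaces the lower semicontinuity axiom of \cite{EM} by closability, and it allows jumps and killing. Thus EID and its two refinements hold for the strongly local part of \emph{every} regular Dirichlet form. For scalar EID in that setting, see \cite[Theorem 4.3.8]{CF}.

As applications, we show that any fractional regularity of $f$ beyond $\cF$ gives higher integrability of $\rho_f$ (Corollary \ref{c:int}). We also improve the estimate of Bate and Weigt to the critical exponent, with linear dependence on the error (Corollary \ref{c:div}).

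\subsection{Outline of the paper}
The general framework is set up in \S\ref{s:frame}, and the two Euclidean tools are proved in \S\ref{s:euclid}. The main theorems are proved in \S\ref{s:proofs} and applied in \S\ref{s:app}.

\subsection*{Notation}
We write $\cL_n$ for Lebesgue measure, $B_r$ for the ball of radius $r$ about $0$, and $\|\nu\|$ for the total variation of a measure $\nu$. Vectors carry the Euclidean norm, and $G$ is a standard Gaussian vector in $\R^n$. We fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and put $\eta_r=r^{-n}\eta(\cdot/r)$.

\section{Background on energy structures}\label{s:frame}

\subsection{Definition and examples}
Fix $p\in[1,\infty)$, a measurable space $X$, and measures $m$ on $X$ and $J$ on $X\times X$. Let $\cF$ be a vector space of everywhere defined measurable functions $u:X\to\R$ with
\[
\|u\|_0:=\|u\|_{L^p(m)}+\|u(x)-u(y)\|_{L^p(J)}<\infty .
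\]
Suppose that a finite measure $\Gamma\langle u\rangle$ on $X$ is assigned to each $u\in\cF$. Put
\[
[u]=\Gamma\langle u\rangle(X)^{1/p},\qquad\|u\|_\cF=\|u\|_0+[u],\qquad\Lambda_f=\sum_i\Gamma\langle f_i\rangle\quad(f\in\cF^n).
\]

\begin{definition}
These data form an \emph{energy structure} if the following hold.
\begin{enumerate}
\item[(E1)] For each measurable $S\subset X$, $u\mapsto\Gamma\langle u\rangle(S)^{1/p}$ is a seminorm.
\item[(E2)] If $f\in\cF^n$ and $\Phi\in C^1(\R^n)$ is Lipschitz with $\Phi(0)=0$, then $\Phi(f)\in\cF$ and $\Gamma\langle\Phi(f)\rangle\le C_n|\nabla\Phi(f)|^p\Lambda_f$.
\item[(E3)] If $\|u_k\|_0\to0$ and $[u_k-u_l]\to0$ as $k,l\to\infty$, then $[u_k]\to0$.
\item[(E4)] If $\|u_k\|_\cF\to0$, then $u_k\to0$ in $\Gamma\langle v\rangle$-measure for every $v\in\cF$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex}
In each of the following cases (E1) is standard, and (E3) follows from completeness of the domain.

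(a) \emph{Dirichlet structures.} Take $p=2$, $m=\mu$, $J=0$ and $\Gamma\langle u\rangle=\gamma(u,u)\mu$, and admit all measurable representatives. Then (E2) follows from the chain rule \cite[Corollary I.6.1.3]{BH91}, and (E4) holds because $\Gamma\langle v\rangle\ll\mu$. The same applies to $p$-Dirichlet structures, for which (E2) is proved in \cite[\S2.6]{EM}.

(b) \emph{Regular $p$-Dirichlet spaces} \cite{EM}. Take $m=\mu$, $J=0$, and quasicontinuous Borel representatives. By \cite[\S2.4]{EM}, (E2) holds and energy measures vanish on sets of capacity zero. If $\|u_k\|_\cF\to0$, a subsequence tends to zero outside such a set. To see this, approximate $u_k$ by continuous functions and use subadditivity of capacity, as in the construction of quasicontinuous representatives there. This gives (E4).

(c) \emph{Regular symmetric Dirichlet forms} on $L^2(\mu)$, not necessarily local. For quasicontinuous Borel representatives, the Beurling--Deny formula reads
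\[
\cE(u,u)=\tfrac12\mu^c_{\langle u\rangle}(X)+\int(u(x)-u(y))^2\,dJ+\int u^2\,dk ;
\]
see \cite[\S3.2, \S4.5]{FOT}. Take $p=2$, $m=\mu+k$ and $\Gamma\langle u\rangle=\frac12\mu^c_{\langle u\rangle}$. Then (E2) follows from \cite[Theorem 3.2.2]{FOT}, and (E4) from \cite[Theorem 2.1.4, Lemma 3.2.4]{FOT}.
\end{example}

For the rest of this section we fix an energy structure.

\subsection{Independence}

\begin{lemma}\label{l:chain}
For $f\in\cF^n$ there are seminorms $N_x=N^f_x$ on $\R^n$, measurable in $x$, such that $N_x(\xi)\le\sqrt n|\xi|$ and, for every $\Phi$ as in \textup{(E2)},
\begin{equation}\label{e:chain}
\Gamma\langle\Phi(f)\rangle(dx)=N_x\big(\nabla\Phi(f(x))\big)^p\,\Lambda_f(dx).
\end{equation}
\end{lemma}

\begin{proof}
When $\Gamma\langle u\rangle\ll\Lambda_f$, put $d(u)=(d\Gamma\langle u\rangle/d\Lambda_f)^{1/p}$. Apply (E1) on the sets
\[
\{d(u)\le s,\ d(v)\le t,\ d(u+v)>s+t\},\qquad s,t\in\mathbb Q_{\ge0}.
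\]
These sets must be null, so $d(u+v)\le d(u)+d(v)$ a.e. Hence, off a single null set, $\xi\mapsto d(\xi\cdot f)$ is subadditive and absolutely homogeneous on $\mathbb Q^n$, and at most $1$ on the coordinate vectors. It extends to a seminorm $N_x$ with the stated bound. Put $N_x=0$ on the null set.

By (E2) applied to $y\mapsto\Phi(y)-\xi\cdot y$, for a.e.\ $x$ and all $\xi\in\mathbb Q^n$,
\[
|d(\Phi(f))(x)-N_x(\xi)|\le C_n^{1/p}|\nabla\Phi(f(x))-\xi| .
\]
Let $\xi\to\nabla\Phi(f(x))$.
\end{proof}

Put $I_f=\{x:N_x\text{ is a norm}\}$. Up to $\Lambda_f$-null sets, this is the largest set on which $f$ is $p$-independent in the sense of \cite[\S2.3]{EM}. To quantify independence, define for a seminorm $N$ on $\R^n$
\[
\kappa(N)=\min_{|e|=1}\Big(\Ex\,N(G)^p-\Ex\,N\big(G-(G\cdot e)e\big)^p\Big).
\]

\begin{lemma}\label{l:gain}
We have $\kappa(N)\ge0$, with strict inequality exactly when $N$ is a norm. If $t\in[0,1]$ and $D$ is a symmetric matrix with $0\le D\le I$ and $\Tr D\ge t$, then
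\begin{equation}\label{e:gain}
\Ex\,N(G)^p-\Ex\,N\big((I-D)G\big)^p\ge t\,\kappa(N).
\end{equation}
If $p=2$ and $N(\xi)^2=\xi^TM\xi$ with $M$ symmetric, then $\kappa(N)$ is the smallest eigenvalue of $M$, and $t$ may be replaced by $2t-t^2$ on the right of \eqref{e:gain}.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and put $G'=G-(G\cdot e)e$. The function $q(s)=\Ex N(G'+se)^p$ is even and convex. It is constant if $N(e)=0$, and tends to infinity otherwise. Since $G\cdot e$ is independent of $G'$, the quantity minimized in $\kappa$ is $\Ex\, q(G\cdot e)-q(0)$. It is continuous in $e$, so the first assertion follows.

Let $e_i$ be an orthonormal eigenbasis of $D$, with eigenvalues $d_i$. The function $Q(s)=\Ex N(\sum_i s_i(G\cdot e_i)e_i)^p$ is convex, and even in each variable. It is therefore nondecreasing in each $s_i\ge0$. By decreasing the $d_i$, we may thus assume $\sum d_i=t$. Then
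\[
I-D=(1-t)I+\sum_i d_i(I-e_ie_i^T)
\]
is a convex combination, and convexity gives \eqref{e:gain}.

In the quadratic case the quantity minimized in $\kappa$ is $e^TMe$. The left side of \eqref{e:gain} is $\sum(2d_i-d_i^2)e_i^TMe_i$, and $\sum d_i^2\le t^2$.
\end{proof}

\subsection{A consequence of closability}
The next lemma is the only place where (E3) is used. For the relation between closability and the structure of measures, compare \cite{DLP,ABM}.

\begin{lemma}\label{l:weak}
Let $f_k\to f$ in $\cF^n$. Let $\phi_k\in C^1(\R^n)$ satisfy $|\nabla\phi_k|\le L$ and $\|\phi_k\|_\infty\to0$. If $v_k:=\nabla\phi_k(f_k)$ converges weakly to $v$ in $L^2(\Lambda_f;\R^n)$, then $N^f_x(v(x))=0$ for $\Lambda_f$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Put $u_k=\phi_k(f_k)-\phi_k(0)\in\cF$. Then
\[
|u_k|\le\min(2\|\phi_k\|_\infty,L|f|)+L|f_k-f|.
\]
The same bound holds with $u_k$, $f$ and $f_k-f$ replaced by their increments between two points. Dominated convergence gives $\|u_k\|_0\to0$.

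For a bounded field $V:X\to\R^n$, write $|V|_f=(\int N_x^f(V(x))^p\,d\Lambda_f)^{1/p}$. We claim that for each finitely supported real sequence $(a_k)$,
\begin{equation}\label{e:compare}
\Big|\,\Big[\sum a_ku_k\Big]-\Big|\sum a_kv_k\Big|_f\,\Big|\le L\sum_k|a_k|\sum_i[f_{k,i}-f_i].
\end{equation}
Let $F$ be the tuple consisting of $f$ and those $f_k$ with $a_k\ne0$. By \eqref{e:chain}, $[\sum a_ku_k]$ is the $L^p(\Lambda_F)$ norm of $N^F(0,(a_kv_k)_k)$. Also, for $\Lambda_F$-a.e.\ $x$,
\[
N_x^F(\xi,0)^p=N_x^f(\xi)^p\,\frac{d\Lambda_f}{d\Lambda_F}(x),
\]
first for rational $\xi$ and then for all $\xi$. So $|\sum a_kv_k|_f$ is the $L^p(\Lambda_F)$ norm of $N^F(\sum a_kv_k,0)$.

The two arguments of $N^F$ differ by $\sum_{k,i}a_kv_{k,i}\,\zeta_{k,i}$, where $\zeta_{k,i}$ is the constant vector with $\zeta_{k,i}\cdot F=f_{k,i}-f_i$. The $L^p(\Lambda_F)$ norm of $N^F(\zeta_{k,i})$ is $[f_{k,i}-f_i]$. The triangle inequality now gives \eqref{e:compare}.

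By Mazur's lemma there are convex combinations $V_l$ of $\{v_k:k\ge l\}$ that converge to $v$ in $L^2(\Lambda_f)$. They are uniformly bounded, so $|V_l-v|_f\to0$. Let $U_l$ be the corresponding combinations of the $u_k$. Then $\|U_l\|_0\to0$, and \eqref{e:compare} gives $[U_l-U_{l'}]\to0$. By (E3), $[U_l]\to0$. Using \eqref{e:compare} again, $|v|_f=\lim|V_l|_f=0$.
\end{proof}

\subsection{The results for energy structures}
For $f\in\cF^n$, define the averaged energy $\bE(f)=\Ex\,[G\cdot f]^p$. For Dirichlet structures it equals $\cE(f)$. Put
\[
\theta_f(r)=\sup_P\big(\bE(f)-\bE(P\circ f-P(0))\big),
\]
where $P$ ranges over the $1$-Lipschitz $C^1$ maps $\R^n\to\R^n$ with $|P(y)-y|\le r$ for all $y$.

\begin{theorem}\label{t:general}
Let $f\in\cF^n$ in an energy structure.
\begin{enumerate}
\item[(a)] The function $\theta_f$ is continuous on $[0,\infty)$ and $\theta_f(0)=0$. For every Borel $\chi:\R^n\to[0,1]$ in $L^n(\R^n)$,
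\begin{equation}\label{e:general}
\int_X\chi(f(x))\,\kappa(N_x)\,\Lambda_f(dx)\le\theta_f\Big(\frac{\|\chi\|_{L^n}}{c_n}\Big).
\end{equation}
If $p=2$ and $N_x^2$ is a quadratic form for a.e.\ $x$, then $\chi$ may be replaced by $2\chi-\chi^2$ on the left. In all cases, $f_*(\one_{I_f}\Lambda_f)\ll\cL_n$.
\item[(b)] If $f_k\to f$ in $\cF^n$ and $\nu\ll\one_{I_f}\Lambda_f$ is a finite measure, then $\|(f_k)_*\nu-f_*\nu\|\to0$.
\end{enumerate}
\end{theorem}

By Example \ref{ex}, the last assertion of (a) contains the EID theorems of \cite[\S2.7]{EM}.

\section{Convex functions and measures in $\R^n$}\label{s:euclid}

\subsection{Optimal transport and proximal maps}
We use three classical facts.
\begin{enumerate}
\item[(F1)] (Alexandrov; \cite[Theorem 14.25]{V2}.) A convex function $\psi:\R^n\to\R$ is twice differentiable at a.e.\ $y$ in the following sense. There is a symmetric matrix $D^2\psi(y)\ge0$ with
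\[
\sup_{z\in\partial\psi(y')}|z-\nabla\psi(y)-D^2\psi(y)(y'-y)|=o(|y'-y|).
\]
\item[(F2)] (Brenier, McCann; \cite[Theorems 2.12 and 4.8]{V1}.) Let $\rho_0,\rho_1$ be probability densities with bounded support. There is a convex function $\psi$ whose gradient pushes $\rho_0$ forward to $\rho_1$. This gradient is unique $\rho_0$-a.e., and $\rho_1(\nabla\psi)\det D^2\psi=\rho_0$ holds $\rho_0$-a.e.
\item[(F3)] (Moreau \cite{Mo}.) For convex $\psi:\R^n\to\R$, the envelope
\[
\varphi_0(x)=\min_y\big(\psi(y)+\tfrac12|x-y|^2\big)
\]
is $C^{1,1}$, with $0\le D^2\varphi_0\le I$ a.e. The minimizer $P_0(x)=x-\nabla\varphi_0(x)$ is the unique $y$ with $x-y\in\partial\psi(y)$.
\end{enumerate}
We also need a variant of Ky Fan's inequality (see \cite{BB}).

\begin{lemma}\label{l:kyfan}
If $d_1,\dots,d_n\ge0$ and $s=\sum d_i<1$, then
\[
\prod_i\frac{d_i}{1-d_i}\le\Big(\frac s{n-s}\Big)^n .
\]
\end{lemma}

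\begin{proof}
Fix $s>0$. The product attains its maximum over the simplex at a point with positive entries. When $d_i+d_j$ is fixed, the factor $d_id_j/(1-d_i-d_j+d_id_j)$ is strictly increasing in $d_id_j$. Hence all entries of a maximizer are equal.
\end{proof}

\subsection{A convex function with bounded Hessian and small gradient}

\begin{proposition}\label{p:convex}
Let $\chi\in C_c(\R^n)$ with $0\le\chi\le1$, let $r>\|\chi\|_{L^n}/c_n$, and let $\epsilon>0$. There is $\varphi\in C^\infty(\R^n)$ such that, everywhere,
\[
0\le D^2\varphi\le I,\qquad|\nabla\varphi|\le r,\qquad\Delta\varphi\ge\chi-\epsilon .
\]
\end{proposition}

\begin{proof}
After multiplying $\chi$ by a constant slightly less than $1$, we may assume $\max\chi<1$. Put
\[
a=\chi/n,\qquad h=\Big(\frac a{1-a}\Big)^n\in C_c(\R^n).
\]
Let $\Omega$ be an open ball about $0$ that contains the closed $r$-neighborhood of the support of $\chi$. The hypothesis on $r$ says that $\int a^n<\cL_n(B_r)$. Choose $\delta>0$ with
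\begin{equation}\label{e:delta}
\int a^n+\delta\cL_n(\Omega)<\cL_n(B_r).
\end{equation}

\emph{Step 1: a fixed point.} Let $\mathcal K$ be the set of convex $r$-Lipschitz functions on $\overline\Omega$ that vanish at $0$. It is a compact convex subset of $C(\overline\Omega)$. For $\psi\in\mathcal K$, put
\[
\varrho_\psi(y)=\delta+h(y+\nabla\psi(y))\qquad\text{for a.e. }y\in\Omega .
\]
This density is positive on $\Omega$. By (F2) there is therefore exactly one $T\psi\in\mathcal K$ whose gradient pushes $\varrho_\psi/\int_\Omega\varrho_\psi$ forward to the uniform distribution on $B_r$.

The map $T$ is continuous. Indeed, let $\psi_j\to\psi$ in $\mathcal K$. By convexity $\nabla\psi_j\to\nabla\psi$ a.e., so $\varrho_{\psi_j}\to\varrho_\psi$ in $L^1(\Omega)$. If a subsequence of $T\psi_j$ converges to $\zeta\in\mathcal K$, its gradients also converge a.e. Thus $\nabla\zeta$ pushes the normalized $\varrho_\psi$ forward to the uniform distribution on $B_r$, and $\zeta=T\psi$ by uniqueness.

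Schauder's theorem gives $\psi\in\mathcal K$ with $T\psi=\psi$. By (F1) and (F2), there is a Borel set $Y\subset\Omega$ of full measure on which $\psi$ is twice differentiable and
\begin{equation}\label{e:MA}
\det D^2\psi(y)=c\,\varrho_\psi(y),\qquad c:=\frac{\cL_n(B_r)}{\int_\Omega\varrho_\psi}.
\end{equation}

\emph{Step 2: the envelope.} Extend $\psi$ to a convex $r$-Lipschitz function on $\R^n$ by $\min_{z\in\overline\Omega}(\psi(z)+r|\cdot-z|)$. Let $\varphi_0$ and $P_0$ be as in (F3). Then $|\nabla\varphi_0|\le r$. The Lipschitz map $P_0$ sends $Z:=P_0^{-1}(Y)$ bijectively onto $Y$, with inverse $y\mapsto y+\nabla\psi(y)$.

Let $x\in Z$ and $H=D^2\psi(P_0(x))$. By (F1),
\[
x'-x=(I+H)\big(P_0(x')-P_0(x)\big)+o(|x'-x|).
\]
Together with \eqref{e:MA}, this gives
\begin{equation}\label{e:DP}
DP_0(x)=(I+H)^{-1},\qquad D^2\varphi_0(x)=H(I+H)^{-1},\qquad\det H\ge c\,h(x).
\end{equation}

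\emph{Step 3: $c\ge1$.} Suppose that $c<1$. For $x\in Z$, Minkowski's determinant inequality and \eqref{e:DP} give
\[
\det(I+H)^{1/n}\ge1+(\det H)^{1/n}\ge 1+c^{1/n}\frac{a(x)}{1-a(x)}\ge\frac{c^{1/n}}{1-a(x)} .
\]
Hence $c\,h\det DP_0\le a^n$ on $Z$. By the area formula for $P_0$,
\[
\cL_n(B_r)=c\int_Y\varrho_\psi=c\,\delta\cL_n(\Omega)+c\int_Zh\det DP_0\le\delta\cL_n(\Omega)+\int a^n .
\]
This contradicts \eqref{e:delta}.

\emph{Step 4: $\Delta\varphi_0\ge\chi$ a.e.} Only points with $\chi(x)>0$ need attention. At such points $P_0(x)\in\Omega$, because $|P_0(x)-x|\le r$.

The set $\Omega\setminus Y$ is null, so the area formula gives $\det DP_0=0$ a.e.\ on $P_0^{-1}(\Omega\setminus Y)$. There $D^2\varphi_0=I-DP_0$ has the eigenvalue $1$, and thus $\Delta\varphi_0\ge1\geq\chi$.

At $x\in Z$, by \eqref{e:DP} and Step 3, the eigenvalues $d_i\in[0,1)$ of $D^2\varphi_0(x)$ satisfy
\[
\prod_i\frac{d_i}{1-d_i}=\det H\ge h(x)=\Big(\frac{\chi(x)}{n-\chi(x)}\Big)^n .
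\]
By Lemma \ref{l:kyfan}, this is impossible if $\sum d_i<\chi(x)$.

Finally, $\chi$ is uniformly continuous, so $\varphi=\varphi_0*\eta_t$ has all the required properties for small $t$.
\end{proof}

\subsection{Approximation of positive measures in total variation}
The following lemma combines positivity with a weak type estimate, an idea due to \cite{DR} and quantified in \cite{BW}. Using a compactly supported kernel, we obtain an estimate for the distance between a measure and its mollification.

\begin{lemma}\label{l:smooth}
Let $K,\epsilon>0$, and let $\rho$ be a finite nonnegative measure on $\R^n$ with
\begin{equation}\label{e:ibp}
\Big|\int\partial_j\phi\,d\rho\Big|\le K\|\phi\|_\infty+\epsilon\|\nabla\phi\|_\infty\qquad(\phi\in C_c^\infty(\R^n),\ 1\le j\le n).
\end{equation}
Then for all $r>0$, with $C$ depending only on $n$ and $\eta$,
\[
\|\rho-\rho*\eta_r\|\le CKr+C\epsilon\log(1+\|\rho\|/\epsilon).
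\]
\end{lemma}

\begin{proof}
Rescaling replaces $K$ by $Kr$, so we may take $r=1$. By the Hahn--Banach and Riesz theorems,
\[
\partial_j\rho=\tau_j+\Div\sigma_j,\qquad\|\tau_j\|\le K,\quad\|\sigma_j\|\le\epsilon ,
\]
for some measures $\tau_j$ and vector measures $\sigma_j$. Total variation is lower semicontinuous under weak convergence. After mollifying, we may therefore assume that $\rho,\tau_j,\sigma_j$ are smooth, bounded, integrable functions.

Let $\mathcal N$ be the fundamental solution of $\Delta$, and put $k=\nabla(\mathcal N-\mathcal N*\eta)$. By the mean value property, $k$ vanishes outside $B_1$. It is integrable, and $\Div k=\delta_0-\eta$. Hence
\[
\rho-\rho*\eta=b_1+b_2,\qquad b_1=\sum_jk_j*\tau_j,\qquad b_2=\sum_{i,j}(\partial_ik_j)*\sigma_{j,i},
\]
and $\|b_1\|_{L^1}\le CK$. The operator $u\mapsto(\partial_ik_j)*u=\partial_i\partial_j\Delta^{-1}(u-\eta*u)$ is of weak type $(1,1)$ by the Calder\'on--Zygmund theorem \cite[Chapter II]{St}. Its kernel is supported in $\overline{B_1}$.

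Partition $\R^n$ into unit cubes $Q$, and let $3Q$ be the concentric cube of side $3$. Put $s_Q=\sum_j\int_{3Q}|\sigma_j|$ and $m_Q=\int_{3Q}\rho$. Then
\[
\cL_n(\{x\in Q:|b_2|>t\})\le Cs_Q/t,\qquad\rho*\eta\le Cm_Q\ \text{ on }Q .
\]
Since $\rho\ge0$, we have $(\rho*\eta-\rho)_+\le|b_1|+\min(\rho*\eta,|b_2|)$. Moreover,
\[
\int_Q\min(\rho*\eta,|b_2|)\le\int_0^{Cm_Q}\min\Big(1,\frac{Cs_Q}t\Big)\,dt\le2Cs_Q\log\Big(1+\frac{m_Q}{s_Q}\Big),
\]
where the right side is read as $0$ if $s_Q=0$.

The function $(s,m)\mapsto s\log(1+m/s)$ is concave and homogeneous of degree one, hence superadditive. It is also nondecreasing in each variable. Since $\sum s_Q\le3^nn\epsilon$ and $\sum m_Q\le3^n\|\rho\|$, summing over $Q$ gives
\[
\int(\rho*\eta-\rho)_+\le CK+C\epsilon\log(1+\|\rho\|/\epsilon).
\]
The left side equals $\frac12\|\rho-\rho*\eta\|$, because $\rho$ and $\rho*\eta$ have the same mass.
\end{proof}

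\section{Proofs of the main results}\label{s:proofs}

\subsection{The inequality}

\begin{proof}[Proof of Theorem \ref{t:general}(a)]
By \eqref{e:chain} and Fubini's theorem, for every Lipschitz $C^1$ map $P$,
\begin{equation}\label{e:EP}
\bE(P\circ f-P(0))=\int_X\Ex\,N_x\big(DP(f(x))^TG\big)^p\,\Lambda_f(dx).
\end{equation}
This expression is convex in $P$. Hence $\theta_f$ is concave. It takes values in $[0,\bE(f)]$, so it is continuous on $(0,\infty)$. Clearly $\theta_f(0)=0$.

Suppose that $\theta_f$ is not continuous at $0$. Then there are $\beta>0$ and $1$-Lipschitz $C^1$ maps $P_k$ with $\|P_k-\mathrm{id}\|_\infty\to0$ and
\[
\bE(P_k\circ f-P_k(0))\le\bE(f)-\beta .
\]
Along a subsequence, $DP_k(f)^T$ converges weakly in $L^2(\Lambda_f)$ to a matrix field $I+V$. Apply Lemma \ref{l:weak} to the components of $P_k-\mathrm{id}$, with $f_k=f$. It shows that $N_x$ vanishes on the columns of $V(x)$. Thus $N_x((I+V(x))\xi)=N_x(\xi)$ for all $\xi$ and a.e.\ $x$.

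By Mazur's lemma, some convex combinations of the fields $DP_k(f)^T$ converge to $I+V$ a.e. Convexity and dominated convergence in \eqref{e:EP} then give $\bE(f)\le\bE(f)-\beta$, a contradiction.

Now let $\chi\in C_c(\R^n)$ with $0\le\chi\le1$. Take $r,\epsilon,\varphi$ as in Proposition \ref{p:convex}. The map $P=\mathrm{id}-\nabla\varphi$ is admissible for $\theta_f(r)$. At each $x\in X$, apply Lemma \ref{l:gain} with $D=D^2\varphi(f(x))$ and $t=(\chi(f(x))-\epsilon)_+$. By \eqref{e:EP},
\[
\int_X(\chi(f)-\epsilon)_+\,\kappa(N_x)\,d\Lambda_f\le\bE(f)-\bE(P\circ f-P(0))\le\theta_f(r).
\]
Letting $\epsilon\downarrow0$ and $r\downarrow\|\chi\|_{L^n}/c_n$ proves \eqref{e:general} for such $\chi$.

The measure $\pi=f_*(\kappa(N_x)\Lambda_f)$ is finite. A Borel function $\chi$ as in the theorem is therefore a limit in $L^n(\cL_n+\pi)$ of $[0,1]$-valued functions in $C_c(\R^n)$. Since $\theta_f$ is continuous, \eqref{e:general} passes to the limit. The quadratic case follows in the same way from the last assertion of Lemma \ref{l:gain}.

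Finally, taking $\chi$ to be the indicator of a null set gives $\pi\ll\cL_n$, and $\kappa(N_x)>0$ on $I_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
In a Dirichlet structure,
\[
\Lambda_f=\Tr\gamma(f)\,\mu,\qquad N_x(\xi)^2=\frac{\xi^T\gamma(f)(x)\,\xi}{\Tr\gamma(f)(x)} .
\]
Hence $\kappa(N_x)\Lambda_f=\lambda_f\mu$. Constants have zero energy, so $\theta_f\le\Theta_f$. Thus \eqref{e:main} follows from Theorem \ref{t:general}(a), and \eqref{e:sets} is the case $\chi=\one_E$.

Let $A$ be the generator, $g\in D(A)^n$, and $v\in\cF^n$ with $|v|\le r$. Then
\[
\cE(f)-\cE(f-v)=2\cE(f-g,v)-\cE(v)-2\int Ag\cdot v\,d\mu\le\cE(f-g)+2r\|Ag\|_{L^1(\mu)} .
\]
Therefore
\begin{equation}\label{e:K}
\Theta_f(r)\le\inf_{g\in D(A)^n}\Big(\cE(f-g)+2r\|Ag\|_{L^1(\mu)}\Big).
\end{equation}
Since $D(A)$ is dense in $\cF$, this confirms that $\Theta_f(r)\to0$ as $r\to0$.

It remains to prove optimality. Suppose that for some $a,b>0$ the inequality
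\[
a\int(2\chi-\chi^2)(f)\lambda_f\,d\mu\le\Theta_f(b\|\chi\|_{L^n}/c_n)
\]
always holds. We show that $a\le b$ and $a\le1$.

On a bounded convex domain $\Omega\subset\R^n$, take normalized Lebesgue measure $\mu$, the form $\cE(u,u)=\int|\nabla u|^2d\mu$ on $H^1(\Omega)$, and $f=\mathrm{id}$. Then $\lambda_f=1$, and for $v\in H^1(\Omega)^n$,
\begin{equation}\label{e:neumann}
\cE(f_i,f_i)-\cE(f_i-v_i,f_i-v_i)\le\min\Big(1,\ 2\int\partial_iv_i\,d\mu\Big).
\end{equation}

For $\Omega=B_1$, summing \eqref{e:neumann} and using the divergence theorem gives $\Theta_f(r)\le2nr$. The function $\chi=t\one_\Omega$ has $\|\chi\|_{L^n}/c_n=t/n$, so $a(2t-t^2)\le2bt$. Letting $t\downarrow0$ gives $a\le b$.

For $\Omega=(0,1)^{n-1}\times(0,\delta)$, use the second bound in \eqref{e:neumann} for $i<n$ and the first for $i=n$. This gives $\Theta_f(r)\le1+4(n-1)r$. With $\chi=\one_\Omega$ we get $a\le1+4(n-1)b\,\delta^{1/n}/c_n$. Letting $\delta\downarrow0$ gives $a\le1$.
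\end{proof}

\subsection{Convergence in total variation}

\begin{proof}[Proof of Theorem \ref{t:general}(b)]
Write $\nu=w\Lambda_f$, where $w\ge0$ is integrable and vanishes off $I_f$. Put $\rho_k=(f_k)_*\nu$ and $\rho=f_*\nu$. Fix $\epsilon>0$. We claim that there is $K$ such that $\rho_k$ satisfies \eqref{e:ibp} for all large $k$.

If not, there are $k_l\to\infty$, an index $j$, and $\phi_l\in C_c^\infty(\R^n)$ with $\|\nabla\phi_l\|_\infty=1$ such that
\begin{equation}\label{e:contra}
\Big|\int_X\partial_j\phi_l(f_{k_l})\,w\,d\Lambda_f\Big|>l\|\phi_l\|_\infty+\epsilon .
\end{equation}
The left side is at most $\|\nu\|$, so $\|\phi_l\|_\infty\to0$. Along a subsequence, $\nabla\phi_l(f_{k_l})$ converges weakly in $L^2(\Lambda_f)$ to some $v$. By Lemma \ref{l:weak}, $v=0$ a.e.\ on $I_f$. The fields are uniformly bounded, so the convergence also holds against the integrable function $w$. Hence the left side of \eqref{e:contra} tends to $0$, a contradiction.

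The claim applies also to the constant sequence $f$. After increasing $K$, we may thus assume that $\rho$ satisfies \eqref{e:ibp}. By Lemma \ref{l:smooth}, for all $r>0$ and all large $k$,
\[
\|\rho_k-\rho\|\le2CKr+2C\epsilon\log\Big(1+\frac{\|\nu\|}\epsilon\Big)+\|(\rho_k-\rho)*\eta_r\| .
\]
The last term is at most $\int\min(2,\|\nabla\eta\|_{L^1}|f_k-f|/r)\,d\nu$, which tends to $0$ by (E4). Let first $k\to\infty$, then $r\to0$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Here $\one_{I_f}\Lambda_f$ and $\one_{\{\det\gamma(f)>0\}}\mu$ have the same null sets. The first assertion follows from Theorem \ref{t:general}(b), applied to $w_+\mu$ and $w_-\mu$.

For the continuity of $f\mapsto\rho_f$, note that $\gamma(f_k)\to\gamma(f)$ in $L^1(\mu)$. Hence $\lambda_{f_k}\to\lambda_f$ in $L^1(\mu)$, and
\[
\|\rho_{f_k}-\rho_f\|_{L^1}\le\|\lambda_{f_k}-\lambda_f\|_{L^1(\mu)}+\|(f_k)_*(\lambda_f\mu)-f_*(\lambda_f\mu)\|\to0.\qedhere
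\]
\end{proof}

\section{Applications}\label{s:app}

For $n\ge2$ write $n'=n/(n-1)$. Both applications use the following duality lemma.

\begin{lemma}\label{l:dual}
Let $n\ge2$ and $K,\epsilon\ge0$. Let $\nu$ be a finite nonnegative measure on $\R^n$ such that $\int\chi\,d\nu\le\epsilon+K\|\chi\|_{L^n}$ for all Borel $\chi:\R^n\to[0,1]$ in $L^n$. Then $\nu=u\cL_n+b$, where $u,b\ge0$, $\|u\|_{L^{n'}}\le K$ and $\|b\|\le\epsilon$.
\end{lemma}

\begin{proof}
If $K=0$, take $u=0$ and let $\chi\uparrow1$. Otherwise write $\nu=\rho\cL_n+\nu^s$, with $\nu^s$ concentrated on a null Borel set $S$. If $\|\rho\|_{L^{n'}}\le K$, take $u=\rho$ and test with $\chi=\one_S$.

In the remaining case, choose $t>0$ such that $u=\min(\rho,t)$ has $\|u\|_{L^{n'}}=K$, and put $b=\nu-u\cL_n$. Let $\chi=(u/t)^{1/(n-1)}$ off $S$, and $\chi=1$ on $S$. Then $\chi=1$ $b$-a.e., and $\chi,u$ give equality in H\"older's inequality. Thus $\int\chi\,d\nu=\|b\|+K\|\chi\|_{L^n}$, and so $\|b\|\le\epsilon$.
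\end{proof}

\subsection{Higher integrability of the density}\label{ss:int}

\begin{corollary}\label{c:int}
Let $f\in\cF^n$ in a Dirichlet structure with generator $A$.
\begin{enumerate}
\item[(a)] If $n\ge2$, then for each $g\in D(A)^n$ we can write $\rho_f=u+b$ with $u,b\ge0$ and
\[
\|u\|_{L^{n'}}\le2c_n^{-1}\|Ag\|_{L^1(\mu)},\qquad\|b\|_{L^1}\le\cE(f-g).
\]
\item[(b)] Let $\frac12<s\le1$ and $\alpha=2-1/s$. If $M:=\|(-A)^sf\|_{L^2(\mu)}<\infty$, then for every Borel set $E$ of finite measure,
\[
\int_E\rho_f\,d\cL_n\le3M^{1/s}c_n^{-\alpha}\,\cL_n(E)^{\alpha/n}.
\]
In particular, $\rho_f$ belongs to weak $L^{n/(n-\alpha)}$, read as $L^\infty$ when $n=\alpha=1$. No bound of the form $C(n,s,M)\cL_n(E)^{\beta/n}$ holds with $\beta>\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\chi\le2\chi-\chi^2$, part (a) follows from \eqref{e:main}, \eqref{e:K} and Lemma \ref{l:dual}.

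For (b), we may assume $M>0$. Let $g$ be the spectral projection of $f$ onto $[0,R]$ for the operator $-A$. Then
\[
\cE(f-g)\le R^{1-2s}M^2,\qquad\|Ag\|_{L^1}\le\|Ag\|_{L^2}\le R^{1-s}M .
\]
With $R=(M/r)^{1/s}$, \eqref{e:K} gives $\Theta_f(r)\le3M^{1/s}r^\alpha$. Now apply \eqref{e:sets}.

For the last assertion, take $A=\Delta$ on the torus $(\R/2\pi\mathbb Z)^n$ and $f_i=k^{-2s}\sin(kx_i)$ with $k\in\mathbb N$. Then $M$ does not depend on $k$. For $E=[-k^{-2s},k^{-2s}]^n$ we have $\cL_n(E)^{1/n}=2k^{-2s}$, while $\int_E\rho_f$ is a fixed positive multiple of $k^{2-4s}=(k^{-2s})^\alpha$.
\end{proof}

For $s=1$, the bound in (b) also follows from Serre's inequality \cite{Se}. For $s<1$, $f$ need not lie in the domain of the generator.

\subsection{An endpoint estimate for the divergence operator}
We measure matrices in the trace norm and take divergences row by row.

\begin{corollary}\label{c:div}
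Let $n\ge2$, and let $\nu$ be a finite nonnegative measure on $\R^n$. Let $T$ be a finite $\R^{n\times n}$-valued measure whose divergence is a finite measure. Then $\nu=u\cL_n+b$ with $u,b\ge0$ and
\[
\|u\|_{L^{n'}}\le c_n^{-1}\|\Div T\|,\qquad\|b\|\le\|I\nu-T\| .
\]
\end{corollary}

\begin{proof}
Let $\chi,r,\epsilon,\varphi$ be as in Proposition \ref{p:convex}. Since $\nabla\varphi$ and $D^2\varphi$ are bounded, a cutoff argument justifies integration by parts, and
\begin{align*}
\int(\chi-\epsilon)\,d\nu\le\int\Delta\varphi\,d\nu&=\int D^2\varphi:d(I\nu-T)-\int\nabla\varphi\cdot d(\Div T)\\
&\le\|I\nu-T\|+r\|\Div T\| .
\end{align*}
Let $\epsilon\downarrow0$ and $r\downarrow\|\chi\|_{L^n}/c_n$. Extend the resulting inequality to Borel $\chi$ by density in $L^n(\cL_n+\nu)$, and apply Lemma \ref{l:dual}.
\end{proof}

For comparison, \cite[\S2.2]{BW} gives such a decomposition for $\nu$ supported in the unit ball, with $u\in L^q$ for $1<q<n'$ and
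\[
\|b\|\le C_{n,q}(\|\nu\|+\|\Div T\|)^{1/q}\,\|I\nu-T\|^{1-1/q}.
\]
When $T=I\nu$, Corollary \ref{c:div} is the sharp Sobolev inequality for nonnegative functions of bounded variation. Hence neither the exponent $n'$ nor the constant $c_n^{-1}$ can be improved.

\end{document}
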